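\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\vf}{\varphi}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the hard sphere convergence estimate]
{A short proof of the optimal convergence estimate from inverse power
potential to hard sphere Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $|v-v_*|^{1-4s}b_s(\theta)$ be the Boltzmann kernel of the potential
$r^{-1/s}$, $0<s<1$. Hu, Jang, Yao and Zhou \cite{HJYZ} proved that
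$|b_s(\theta)-\frac14|\le 50000\,s\,\theta^{-2-2s}$. We give a short proof of
the stronger estimate
\[
0\le b_s(\theta)-\tfrac14\le 11000\,s\,\theta^{-2-2s}.
\]
It rests on one two-sided differential inequality for the scattering angle,
which is an equality for hard spheres, and it treats all $s$ and $\theta$ at
once. We also shorten the proof that solutions of the homogeneous equation
converge at rate $O(s)$ in $L^1_k$, $k\ge2$, by removing the coercivity and
entropy estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation and notations}
We consider the Cauchy problems
\begin{equation}\label{BE}
\partial_t f^s=Q^s(f^s,f^s),\qquad f^s(0,v)=\fin(v),\qquad v\in\R^3 .
\end{equation}
The values $0<s<1$ correspond to the potential $U(r)=r^{-1/s}$, and $s=0$
corresponds to hard spheres of diameter one. The collision operator with
kernel $B$ is
\[
Q_B(h,f)=\int_{\R^3\times\Sp}B\,(h_*'f'-h_*f)\dd\sigma\dd v_*,
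\]
where primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Then $Q^s=Q_{B^s}$ with
\[
B^s=|v-v_*|^{\gamma}b_s(\theta),\qquad \gamma=1-4s,\qquad b_0=\tfrac14 .
\]
For $0<s<1$ we use the description of $b_s$ in \cite{JKNV,HJYZ}. Put
\begin{equation}\label{def-phi}
\beta_s(y)=\frac{y}{(1-y^2)^s},\qquad
\vf_s(y)=y\int_0^1\frac{\mathrm{d}z}{\sqrt g},\qquad
g=1-z^{1/s}-y^2(z^2-z^{1/s}).
\end{equation}
The function $\vf_s$ is an increasing bijection from $[0,1]$ to
$[0,\frac\pi2]$. If $y_s$ denotes its inverse, then
\begin{equation}\label{def-b}
b_s(\theta)=\frac{2^{4s}}{2\sin\theta}\,
\beta_s(y_s(\vf))\,\beta_s'(y_s(\vf))\,y_s'(\vf),\qquad
\vf=\frac{\pi-\theta}{2},
\end{equation}
with the value at $\theta=\pi$ defined by continuity.

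Jang, Kepka, Nota and Vel\'azquez \cite{JKNV} showed that $b_s\to\frac14$
locally uniformly on $(0,\pi]$ as $s\to0$, and that solutions converge weakly
in $L^1$. This confirmed a suggestion in \cite[Remark 1.0.1]{GST}. They also
proved \cite[Theorem 1(ii)]{JKNV} that, for fixed $s$,
\begin{equation}\label{grazing}
\lim_{\theta\to0}\theta^{2+2s}b_s(\theta)\in(0,\infty).
\end{equation}
The rate $O(s)$, for kernels and for solutions, is due to Hu, Jang, Yao and
Zhou \cite{HJYZ}, whose proof is the only earlier one known to us. The purpose
of this paper is to give simpler proofs of both of their theorems.

\subsection{Main results}
The first theorem contains \cite[Theorem 1.1]{HJYZ}, which bounds
$|b_s(\theta)-\frac14|$ by $50000\,s\,\theta^{-2-2s}$. It also determines the
sign of the error.

\begin{thm}\label{thm-kernel}
For all $0<s<1$ and $0<\theta\le\pi$,
\begin{equation}\label{main}
0\le b_s(\theta)-\frac14\le 112\,s\Big(\sin\frac\theta2\Big)^{-2-2s}
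\le 11000\,s\,\theta^{-2-2s}.
\end{equation}
\end{thm}

\begin{rmk}[Optimality]
The power of $\theta$ is optimal by \eqref{grazing}. The power of $s$ is
optimal at every $\theta<\pi$, since \eqref{sine} and \eqref{lower} below give
$b_s(\theta)-\frac14\ge\frac{s}{32}\cos^2\frac\theta2$.
\end{rmk}

For the second theorem, write $\jp v=(1+|v|^2)^{1/2}$ and
\[
|f|_{L^1_q}=\int_{\R^3}|f|\jp v^q\dd v,\qquad
|f|_{W^{1,1}_q}=|f|_{L^1_q}+\sum_{i=1}^3|\partial_if|_{L^1_q}.
\]
As in \cite{HJYZ}, the well-posedness of \eqref{BE} is taken from the
literature. We use the following form of it, due to Desvillettes and Mouhot
\cite[Theorem 1.3]{DM}. Suppose that $B=|v-v_*|^\gamma b(\theta)$ with
$0<\gamma\le1$, that $b\ge0$ is locally integrable on $(0,\pi]$, and that
$b(\theta)\sim c\,\theta^{-2-\nu}$ as $\theta\to0$, with $c>0$ and $\nu<1$.
Then each datum $0\le\fin\in W^{1,1}_q$, $q\ge2$, gives a unique global
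nonnegative solution in $L^\infty_{\mathrm{loc}}([0,\infty);W^{1,1}_q)$. This
covers $B^0$ and, by \eqref{grazing}, $B^s$ for $0<s<\frac18$. Throughout,
$f^s$ denotes this solution. All bounds that are uniform in $s$ are proved
below.

\begin{thm}\label{thm-solution}
Let $k\ge2$, $\delta>0$, $T>0$ and
$0\le\fin\in L^1_{k+3+\delta}\cap W^{1,1}_{k+2+\delta}$. Then for all
$0<s<\frac18$,
\[
\sup_{t\in[0,T]}|f^s(t)-f^0(t)|_{L^1_k}\le Cs,
\]
where $C$ depends only on $k$, $\delta$, $T$, $|\fin|_{L^1_{k+3+\delta}}$ and
$|\fin|_{W^{1,1}_{k+2+\delta}}$.
\end{thm}

This is \cite[Theorem 1.2]{HJYZ} with the same weights and the same range of
$s$. The quantity $|\fin|_{L\log L}$, which appears there, is not used.

\subsection{Main difficulties and ideas}

\subsubsection{The kernel}
The limit $\vf_0(y)=\arcsin y$ has an infinite derivative at $y=1$, while
$\vf_s'(1)$ is finite. Estimates of $\vf_s'-\vf_0'$ therefore degenerate at
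grazing angles. The proof in \cite{HJYZ} uses four lemmas to control $\vf_s$,
its inverse and their derivatives, with cases according to the signs of
$s-\frac12$ and $1-y^2-s$. It then splits the error into eight terms and the
angles into two ranges.

We do not estimate $\vf_s'-\vf_0'$. We bound $\vf_s'$ in terms of $\vf_s$
itself:
\[
\frac{\cos\vf_s(y)}{1-y^2}\le\vf_s'(y)\le\frac{\tan\vf_s(y)}{y}.
\]
Each side follows by comparing the integrand of $\vf_s'$ with an exact
derivative. Both sides are equalities for $\vf_0$, so they can be inserted
directly into \eqref{def-b} without losing the constant $\frac14$. The left
inequality is a sharp counterpart of the bound $\theta\le18(1-y)\vf_s'(y)$ in
\cite[Lemma 2.4]{HJYZ}.

\subsubsection{The solutions}
Here we keep the error equation of \cite{HJYZ} and the weighted $L^1$ method
of \cite{DM,HJYZ}. There are two simplifications. First, one bilinear estimate
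for signed kernels handles both the stability term and the difference
$Q^s-Q^0$. Second, the terms of highest weight only need to have the right
sign, which follows from convexity. Hence no lower bound on the collision
frequency is needed, and the $H$-theorem is not used.

\subsection{Outline of the paper}
Section \ref{sec-kernel} proves Theorem \ref{thm-kernel} from the definitions
\eqref{def-phi} and \eqref{def-b}. Section \ref{sec-solution} deduces Theorem
\ref{thm-solution}.

\section{Convergence rate of the kernel}\label{sec-kernel}

Fix $0<s<1$ and write $n=1/s>1$ and $x=1-y^2$. For $y,z\in[0,1]$,
\begin{equation}\label{g}
g=y^2(1-z^2)+x(1-z^n)=1-y^2z^2-xz^n .
\end{equation}
We have $\partial_y(yg^{-1/2})=(1-z^n)g^{-3/2}$. This is at most
$n(1-z)^{-1/2}$, because $g\ge1-z$ and $1-z^n\le n(1-z)$. Hence
$\vf_s\in C^1[0,1]$ and
\begin{equation}\label{derivative}
0<\vf_s'(y)=\int_0^1\frac{1-z^n}{g^{3/2}}\dd z\le\frac2s .
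\end{equation}
In particular $\vf_s$ increases strictly from $\vf_s(0)=0$ to
$\vf_s(1)=\frac\pi2$.

\begin{lem}\label{lem-key}
Let $0<y<1$ and $\vf=\vf_s(y)$. Then
\begin{gather}
\frac{\cos\vf}{x}\le\vf_s'(y)\le\frac{\tan\vf}{y},\label{key}\\
y\le\sin\vf\le4^sy.\label{sine}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Keep $y$ fixed and regard $g$ as a function of $z$. Let
\[
\alpha(z)=y\int_0^z\frac{\mathrm{d}\zeta}{\sqrt{g(\zeta)}}
\]
be the polar angle along the trajectory. Since $g\le1-y^2z^2$, we have
$\arcsin(yz)\le\alpha(z)\le\alpha(1)=\vf<\frac\pi2$. In particular
$y\le\sin\vf$. Moreover, by \eqref{g},
\[
g\ge(1-z^n)\big(y^2(1-z^2)+x\big)=(1-z^n)(1-y^2z^2)\ge(1-z^n)\cos^2\alpha .
\]
This gives the right inequality in \eqref{key}:
\[
y\vf_s'(y)=\int_0^1\frac{1-z^n}{g}\,\alpha'\dd z
\le\int_0^1\frac{\alpha'}{\cos^2\alpha}\dd z=\tan\vf .
\]

For the left inequality, put
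\[
\Psi(z)=z\cos\alpha-\frac{y(1-z^2)}{\sqrt g}\sin\alpha .
\]
Then $\Psi(0)=0$, and $\Psi(z)\to\cos\vf$ as $z\to1$ because $g\ge1-z$. Using
$\alpha'=y/\sqrt g$ and then $g'\le-2y^2z$, we find
\begin{align*}
\Psi'&=\Big(1-\frac{y^2(1-z^2)}{g}\Big)\cos\alpha
+\frac{y}{\sqrt g}\Big(z+\frac{(1-z^2)g'}{2g}\Big)\sin\alpha\\
&\le\Big(1-\frac{y^2(1-z^2)}{g}\Big)
\Big(\cos\alpha+\frac{yz}{\sqrt g}\sin\alpha\Big)
=\frac{x(1-z^n)}{g^{3/2}}\big(\sqrt g\cos\alpha+yz\sin\alpha\big).
\end{align*}
The last bracket is at most $(g+y^2z^2)^{1/2}\le1$. Integration over $(0,1)$
gives $\cos\vf\le x\vf_s'(y)$.

Finally, the right inequality in \eqref{key} says that $\sin\vf_s(y)/y$ is
nonincreasing in $y$. Therefore
\[
\frac{\sin\vf}{y}\le\vf_s'(0)=\int_0^1\frac{\mathrm{d}z}{\sqrt{1-z^n}}
=\frac{\sqrt\pi\,\Gamma(1+s)}{\Gamma(\frac12+s)}
=4^s\,\frac{\Gamma(1+s)^2}{\Gamma(1)\Gamma(1+2s)}\le4^s,
\]
by the Beta integral, the duplication formula and the log-convexity of
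$\Gamma$.
\end{proof}

\begin{rmk}
For hard spheres, $g=1-y^2z^2$ and $\sin\alpha=yz$. In that case $\tan\alpha$
and $\Psi$ are exact primitives of $yg^{-3/2}$ and $xg^{-3/2}$, which explains
their choice. The integral in \eqref{derivative} appears in \cite{JKNV}, and
the comparison of $g$ with $1-y^2z^2$ is used in \cite{JKNV,HJYZ}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm-kernel}]
By continuity we may assume $\theta<\pi$. Let $\vf=\frac{\pi-\theta}2$ and
$y=y_s(\vf)$. Since $\beta_s\beta_s'=yx^{-1-2s}(x+2sy^2)$ and
$\sin\theta=2\sin\vf\cos\vf$, formula \eqref{def-b} reads
\begin{equation}\label{formula}
4b_s(\theta)=P\,\frac{y\,(x+2sy^2)}{x\,\vf_s'(y)\sin\vf\cos\vf},
\qquad P:=\Big(\frac4x\Big)^{2s}\ge16^s .
\end{equation}
The right inequalities in \eqref{key} and \eqref{sine} give the lower bound:
\begin{equation}\label{lower}
4b_s(\theta)\ge P\,\frac{y^2}{\sin^2\vf}\Big(1+\frac{2sy^2}{x}\Big)
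\ge1+2sy^2\ge1 .
\end{equation}

For the upper bound, note that \eqref{sine} implies
\[
x+2sy^2=\cos^2\vf+(\sin^2\vf-y^2)+2sy^2
\le\cos^2\vf+(1-16^{-s}+2s)\sin^2\vf,
\]
and that $1-16^{-s}\le s\log16\le3s$. The left inequalities in \eqref{key} and
\eqref{sine} now give
\begin{equation}\label{upper}
4b_s(\theta)\le P\,\frac{x+2sy^2}{\cos^2\vf}\le P\,(1+5s\tan^2\vf).
\end{equation}
It remains to bound $P$. We have $x\ge\cos^2\vf$ by \eqref{sine}, and
$x\ge\frac s2\cos\vf$ by \eqref{key} and \eqref{derivative}. These give,
respectively,
\[
\log P\le2s\log\big(4(1+\tan^2\vf)\big)\le s(3+2\tan^2\vf),\qquad
P\le\Big(\frac{8}{s\cos\vf}\Big)^{2s}\le\frac{64}{(\cos\vf)^{2s}},
\]
where we used that $s\log(8/s)$ increases on $(0,1]$. Since $P-1\le P\log P$,
\eqref{upper} yields
\[
4b_s(\theta)-1\le P\,(\log P+5s\tan^2\vf)\le sP\,(3+7\tan^2\vf)
\le\frac{448\,s}{(\cos\vf)^{2+2s}} .
\]
As $\cos\vf=\sin\frac\theta2\ge\frac\theta\pi$ and $112\pi^4<11000$, this
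proves \eqref{main}.
\end{proof}

\section{Error estimate in \texorpdfstring{$L^1_k$}{L1k} norm}
\label{sec-solution}

In this section $0\le s<\frac18$, so $\frac12<\gamma\le1$. Constants $C$ do
not depend on $s$. We write
$\mathrm{d}V=\mathrm{d}\sigma\dd v_*\dd v$ and $\rho=\jp v+\jp{v_*}$, so that
\[
|v-v_*|^\gamma\le\jp{v-v_*}\le\rho\le2\jp v\jp{v_*} .
\]
The quadratic operator $Q^s(f,f)$ is unchanged if $b_s$ is replaced by
\[
\bar b_s(\theta)=\big(b_s(\theta)+b_s(\pi-\theta)\big)
\mathbf 1_{\theta\le\pi/2}.
\]
From now on $B^s$ and $Q^s$ are defined with $\bar b_s$. Let
$m(b)=\int_{\Sp}\theta\,|b(\theta)|\dd\sigma$. Theorem \ref{thm-kernel} enters
only through the bounds
\begin{equation}\label{angular}
m(\bar b_s-\bar b_0)\le Cs\int_0^{\pi/2}\theta^{-2s}\dd\theta\le Cs,
\qquad m(\bar b_s)\le C .
\end{equation}
We use the coordinates $\sigma=e\cos\theta+\omega\sin\theta$, where
$e=\frac{v-v_*}{|v-v_*|}$ and $\omega$ runs over the unit circle orthogonal
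to $e$. Thus $\mathrm{d}\sigma=\sin\theta\dd\theta\dd\omega$.

We begin with inequalities of Povzner type. The convex truncation of the weight
is a standard device; compare \cite{MW}.

\begin{lem}\label{lem-weight}
Let $q\ge2$ and $w=\jp v^q$. With $C=C(q)$,
\begin{align}
|w'-w|&\le C\theta\rho^q,\label{W1}\\
\rho\,(w'+w_*'-w-w_*)&\le C\theta\,\big(w\jp{v_*}+w_*\jp v\big),\label{W2}\\
\rho\,\big(w'-w+|w_*'-w_*|\big)&\le C\theta\,w\jp{v_*}^{q+1}.\label{W3}
\end{align}
Inequality \eqref{W2} also holds, uniformly in $N\ge1$, for the weights
\[
w_N=\chi_N(\jp v^2),\qquad
\chi_N(a)=\frac q2\int_0^a\min(r,N)^{q/2-1}\dd r .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-weight}]
We have $|v'-v|=|v_*'-v_*|\le\theta\rho$ and $\jp{v'}\le\rho$. The mean value
theorem gives \eqref{W1}.

For \eqref{W2}, let $\chi=\chi_N$ with $1\le N\le\infty$, and write $w$ for
$w_N$. The function $\chi$ is increasing and convex, and
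$a\chi'(2a)\le2^{q-2}a\chi'(a/2)\le2^{q-1}\chi(a)$. By symmetry we may assume
$|v_*|\le|v|$. Expanding the squares gives
\[
\jp{v'}^2=\cos^2\tfrac\theta2\,\jp v^2+\sin^2\tfrac\theta2\,\jp{v_*}^2+\xi,
\qquad
\jp{v_*'}^2=\sin^2\tfrac\theta2\,\jp v^2+\cos^2\tfrac\theta2\,\jp{v_*}^2-\xi,
\]
where $\xi=|v-v_*|(\omega\cdot v_*)\sin\theta$. Both quantities are at most
$2\jp v^2$, and $|\xi|\le2\theta\jp v\jp{v_*}$. We remove $\pm\xi$ by the mean
value theorem and then use convexity, obtaining
\[
w'+w_*'-w-w_*\le2\chi'(2\jp v^2)\,|\xi|\le C\theta\,w\,\frac{\jp{v_*}}{\jp v}.
\]
Since $\rho\le2\jp v$, this proves \eqref{W2}.

Finally, $w=\jp v^q$ is convex in $v$, so
$w_*-w_*'\le q\jp{v_*}^{q-1}\theta\rho$. Hence
$|w_*'-w_*|\le w_*'-w_*+2q\theta\rho\jp{v_*}^{q-1}$. Now \eqref{W3} follows
from \eqref{W2} and $\rho^2\le4w\jp{v_*}^2$.
\end{proof}

The next lemma is a version, for signed kernels, of the integration by parts
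in \cite{DM}. Its change of variables is that of the cancellation lemma
\cite{ADVW}.

\begin{lem}\label{lem-bilinear}
Let $k\ge2$, $p\ge1$ and $w=\jp v^k$. Let $B=\Phi(|v-v_*|)b(\theta)$, where
$b$ vanishes for $\theta>\frac\pi2$, $m(b)<\infty$, and
$\Phi\in C^1(0,\infty)$ satisfies $|\Phi(r)|+r|\Phi'(r)|\le\Lambda\jp r^p$.
Then, with $C=C(k,p)$,
\begin{align}
|Q_B(h,f)|_{L^1_k}&\le\int|B|\,|h|\,|f_*|\,|w_*'-w_*|\dd V
+C\Lambda\,m(b)\,|h|_{L^1_{p+1}}|f|_{W^{1,1}_{k+p+1}}\label{Q1}\\
&\le C\Lambda\,m(b)\,|h|_{L^1_{k+p}}|f|_{W^{1,1}_{k+p+1}}.\label{Q2}
\end{align}
When the last two norms are finite, $Q_B(h,f)$ is the limit in $L^1_k$ of
$Q_{B\mathbf 1_{\theta>\varepsilon}}(h,f)$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-bilinear}]
Suppose first that $b$ vanishes near $\theta=0$. By density we may take
$f\in C_c^\infty$. For $|\psi|\le1$, the weak form of $Q_B$ gives
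\begin{equation}\label{split}
\int Q_B(h,f)\,w\psi\dd v=\int Bh_*f\,(w'-w)\psi'\dd V
+\int b\,h_*\,G\,(\psi'-\psi)\dd V,
\end{equation}
where $G(v)=\Phi(|v-v_*|)w(v)f(v)$. After the exchange
$(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$, the first term is bounded by the
integral in \eqref{Q1}.

For the second term, fix $v_*$ and $\theta$. For $0\le\tau\le\theta$, let
$v_\tau$ be the value of $v'$ at deviation angle $\tau$:
\[
v_\tau-v_*=|v-v_*|\cos\tfrac\tau2\,
\big(e\cos\tfrac\tau2+\omega\sin\tfrac\tau2\big),\qquad v_0=v,\quad
v_\theta=v'.
\]
When $(e,\omega)$ is uniformly distributed, so is the unit vector in brackets,
by rotation invariance. Polar coordinates centered at $v_*$ therefore give, for
any integrable $H$,
\begin{equation}\label{change}
\iint H(v_\tau)\dd\omega\dd v=\frac{2\pi}{\cos^3(\tau/2)}\int H\dd v .
\end{equation}
Write $G(\psi'-\psi)=(G-G')\psi'+(G'\psi'-G\psi)$, where $G'=G(v')$. Since
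$|\partial_\tau v_\tau|=\frac12|v-v_*|\le|v_\tau-v_*|$, we have
$|G-G'|\le\int_0^\theta|v_\tau-v_*|\,|\nabla G(v_\tau)|\dd\tau$. Apply
\eqref{change} with $H=|v-v_*||\nabla G|$ and with $H=G\psi$. As
$\cos^{-3}\frac\theta2-1\le C\theta$, we get
\[
\Big|\iint G\,(\psi'-\psi)\dd\omega\dd v\Big|
\le C\theta\int\big(|v-v_*||\nabla G|+|G|\big)\dd v
\le C\Lambda\theta\,\jp{v_*}^{p+1}|f|_{W^{1,1}_{k+p+1}} .
\]
Integration against $|b|\,|h_*|\sin\theta\dd\theta\dd v_*$ proves \eqref{Q1}.
Then \eqref{Q2} follows from \eqref{W1}.

For general $b$, apply \eqref{Q2} to
$b\mathbf 1_{\varepsilon'<\theta\le\varepsilon}$. It shows that the truncated
operators form a Cauchy family in $L^1_k$. Their limit is $Q_B(h,f)$ in the
usual weak sense, and both estimates pass to the limit.
\end{proof}

Recall that $f^s\in L^\infty(0,T;W^{1,1}_{k+2+\delta})$ for each fixed $s$. By
\eqref{Q2} with $p=1$, equation \eqref{BE} holds with
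$\partial_tf^s\in L^\infty(0,T;L^1_k)$. We now obtain bounds independent
of $s$.

\begin{lem}\label{lem-propagation}
Under the assumptions of Theorem \ref{thm-solution}, and with $C$ as described
there,
\[
|f^s(t)|_{L^1_{k+3+\delta}}+|f^0(t)|_{W^{1,1}_{k+2+\delta}}\le C,
\qquad 0\le t\le T,\quad 0\le s<\tfrac18 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-propagation}]
The weights $w_N$ grow quadratically, so we may test \eqref{BE} with them. By
\eqref{W2} and \eqref{angular},
\[
\ddt\int f^sw_N\dd v
=\frac12\int B^sf^sf^s_*\,(w_N'+w_{N*}'-w_N-w_{N*})\dd V
\le C|f^s|_{L^1_2}\int f^sw_N\dd v .
\]
For $q=2$ the middle integral vanishes, so $|f^s|_{L^1_2}=|\fin|_{L^1_2}$. For
$q=k+3+\delta$, Gronwall's lemma and the limit $N\to\infty$ give the moment
bound.

Now let $q=k+2+\delta$, $w=\jp v^q$ and $\eta\in\R^3$ with $|\eta|\le1$. The
translate $f^0(t,\cdot+\eta)$ also solves the hard sphere equation. Hence
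$E=f^0(\cdot+\eta)-f^0$ and $S=f^0(\cdot+\eta)+f^0$ satisfy
$2\partial_tE=Q^0(S,E)+Q^0(E,S)$. By the moment bound, this holds in $L^1_q$.
As in the classical stability argument \cite{Ark}, we test with $w\sgn E$.
Using \eqref{W2}, we obtain
\[
2\ddt|E|_{L^1_q}\le\int B^0S_*|E|\,\big[(w'+w_*'-w-w_*)+2w_*\big]\dd V
\le C|S|_{L^1_{q+1}}|E|_{L^1_q}\le C|E|_{L^1_q}.
\]
Thus $|E(t)|_{L^1_q}\le e^{Ct}|E(0)|_{L^1_q}$. Dividing by $|\eta|$ and letting
$\eta\to0$ along the $i$th axis gives
$|\partial_if^0(t)|_{L^1_q}\le e^{Ct}|\partial_i\fin|_{L^1_q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-solution}]
Let $w=\jp v^k$ and $D=f^s-f^0$. Following \cite{HJYZ}, we write
\begin{equation}\label{error}
\partial_tD=Q^s(f^s,D)+Q^s(D,f^0)+R,\qquad R=(Q^s-Q^0)(f^0,f^0).
\end{equation}
Each term belongs to $L^\infty(0,T;L^1_k)$ by \eqref{Q2}. Therefore
$\ddt|D|_{L^1_k}=\int\partial_tD\,w\sgn D\dd v$ for almost every $t$.

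\smallskip
\textbf{Estimate of $R$.} With $r=|v-v_*|$, the kernel of $Q^s-Q^0$ is
\[
r^\gamma(\bar b_s-\bar b_0)+\Phi(r)\,\bar b_0,\qquad \Phi(r)=r^\gamma-r .
\]
The mean value theorem in the exponent gives
$|\Phi|\le4s|\log r|\max(r^{1/2},r)\le C_\delta s\jp r^{1+\delta}$, and we have
$r\Phi'=\Phi-4sr^\gamma$. Apply \eqref{Q2} with $p=1+\delta$ to the two parts.
The first has $m(b)\le Cs$ by \eqref{angular}, and the second has
$\Lambda\le Cs$. By Lemma \ref{lem-propagation},
\begin{equation}\label{R}
|R|_{L^1_k}\le Cs\,|f^0|_{W^{1,1}_{k+2+\delta}}^2\le Cs .
\end{equation}

\smallskip
\textbf{Estimate of the terms containing $D$.} Since $f^s\ge0$ and
$D\,(w'\sgn D'-w\sgn D)\le|D|(w'-w)$,
\[
\int Q^s(f^s,D)\,w\sgn D\dd v\le\int B^sf^s_*|D|\,(w'-w)\dd V .
\]
Indeed, this is immediate for the kernels
$B^s\mathbf 1_{\theta>\varepsilon}$, and Lemma \ref{lem-bilinear} and
\eqref{W1} allow us to let $\varepsilon\to0$. Next, \eqref{Q1} with $p=1$
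gives
\[
|Q^s(D,f^0)|_{L^1_k}\le\int B^sf^0_*|D|\,|w_*'-w_*|\dd V
+C|D|_{L^1_2}|f^0|_{W^{1,1}_{k+2}} .
\]
Add these two bounds to \eqref{R} and substitute $f^s_*=f^0_*+D_*$. Then
\eqref{W3}, \eqref{W1} and \eqref{angular} yield
\begin{align*}
\ddt|D|_{L^1_k}
&\le\int B^sf^0_*|D|\,\big(w'-w+|w_*'-w_*|\big)\dd V
+\int B^s|D_*|\,|D|\,|w'-w|\dd V\\
&\qquad+C|D|_{L^1_2}|f^0|_{W^{1,1}_{k+2}}+Cs\\
&\le C\Big(|f^0|_{L^1_{k+1}}+|D|_{L^1_{k+1}}+|f^0|_{W^{1,1}_{k+2}}\Big)
|D|_{L^1_k}+Cs .
\end{align*}
For the second integral we used
$\rho^{k+1}\le C(\jp v^{k+1}+\jp{v_*}^{k+1})$. The last bracket is bounded by
Lemma \ref{lem-propagation}. Since $D(0)=0$, Gronwall's lemma gives
$|D(t)|_{L^1_k}\le Cs$ on $[0,T]$.
\end{proof}

\end{document}
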